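\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbf P}\newcommand{\G}{\mathbb G}\newcommand{\bH}{\mathbb H}
\newcommand{\Qb}{\overline{\mathbb Q}}
\DeclareMathOperator{\Br}{Br}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Div}{Div}\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remas}[theo]{Remarks}
\newtheorem{exs}[theo]{Examples}

\begin{document}

\title[Zero-cycles on rational surfaces without a rational point]{Zero-cycles on rational surfaces without a rational point: a counterexample to finiteness}
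\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a field finitely generated over $\Q$, $\Q_p$ or $\C$, a geometrically rational surface with a zero-cycle of degree one has only finitely many classes of zero-cycles of degree zero. We show that over complex and $p$-adic function fields the hypothesis cannot be removed. An explicit del Pezzo surface of degree $4$, over a function field in three variables, carries infinitely many pairwise inequivalent closed points of degree $2$. Over purely transcendental extensions, on the other hand, the hypothesis is superfluous.
\end{abstract}

\maketitle

Let $k$ be a field of characteristic zero, with algebraic closure $\overline k$. Let $X$ be a smooth, projective, geometrically rational surface over $k$, and let $\overline X=X\times_k\overline k$. We write $S$ for the $k$-torus with $S(\overline k)=\Pic(\overline X)\otimes\overline k^\times$. The Chow group of zero-cycles of degree zero is the torsion group
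$$A_0(X)=\Ker[CH^2(X)\to CH^2(\overline X)].$$

Bloch \cite{Bl} defined a homomorphism $\Phi:A_0(X)\to H^1(k,S)$. Suppose that $X$ has a zero-cycle of degree $1$. Then $\Phi$ is obtained by evaluating a universal torsor (Colliot-Thélène and Sansuc \cite{CTS81}), and it is injective (Colliot-Thélène \cite{CT83}). Spreading out the torsor gives the following finiteness theorem (see Lemma \ref{tori}).

\smallskip
(Fin) \emph{If $X$ has a zero-cycle of degree $1$, and if $k$ is finitely generated over $\Q$, over $\Q_p$ or over an algebraically closed field, then $A_0(X)$ is finite.}
\smallskip

The problem left open by \cite{CT83} is whether the zero-cycle of degree $1$ is needed. For fields finitely generated over $\Q$, this is the two-dimensional case of \cite[Question 11.6]{CT11}; see also \cite[\S 1.6]{Wi}. It has been known since \cite{CTS83} that $\Phi$ may have a nonzero kernel, and these examples were recently used by Colliot-Thélène and Scavia \cite{CTSc}. To my knowledge, no surface with infinite $A_0(X)$ was known over any of the fields in (Fin).

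We settle the problem in the negative over $\C$ and over $\Q_p$ (Theorem \ref{main}).

\begin{thmA}
Let $F=\C$ and let $\eta\in F$ be transcendental over $\Q$. Let
$$k=F(a,b,c)\Big(\sqrt{a-1},\ \sqrt{a(a-9)},\ \sqrt{b(b-1)(b-\eta)},\ \sqrt{c(c-1)(c-9)}\Big),$$
the function field of a product of three curves of genus one. Let $X$ be the del Pezzo surface of degree $4$ over $k$ with affine equation
$$bz^2=(t^2-9c)s^2+ac(t^2-c).$$
Then $X$ has infinitely many closed points of degree $2$, no two of which are rationally equivalent. In particular $A_0(X)$ is infinite, and $CH_0(X)$ is not finitely generated.

For every prime $p$, the same holds for a suitable finite extension $F$ of $\Q_p$ and a suitable $\eta\in\Q_p$.
\end{thmA}

In the positive direction, Theorem \ref{finite} removes the hypothesis from (Fin) when the unramified cohomology of $k$ in degree $3$ is finite. This covers $\Q(t_1,\dots,t_m)$ and $\C(t_1,\dots,t_m)$. It also shows that, over $\C$, three variables is the least number for which a counterexample exists.

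\medskip

The paper is organized as follows.

In \S\ref{s1} we collect the facts we need on symbols, conic bundles and tori.

In \S\ref{s2} we introduce the surface. No constant Brauer class dies on it, over any extension of $k$. We deduce that a certain subgroup of $H^3(k,\Z/2)$ is finite.

In \S\ref{s3} we construct closed points of degree $2$ by iterating Landen's transformation. To each point we attach a symbol in $H^3(k,\Z/2)$. Modulo the finite subgroup of \S\ref{s2}, this symbol only depends on the class of the point.

In \S\ref{s4} we show that infinitely many of these symbols are distinct. Two ideas used there come from the study of cycles on complex threefolds. One is to produce classes by isogenies and to separate them by the ramification of their fields of definition. It is due to Nori \cite{No}, and was used modulo a prime by Totaro \cite{To}. For products of three elliptic curves, see Schoen \cite{Sch} and Diaz \cite{Di}. The other is to detect an unramified class by means of a valuation which is nontrivial on the constants, as in Gabber \cite{Ga}. The results of these papers are not used.

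In \S\ref{s5} we prove the finiteness theorem.

\medskip

Three questions are not answered here.

(i) For an arbitrary field finitely generated over $\Q$, the problem remains open. Our points are not all defined over one such field.

(ii) The argument needs a transcendental constant, so it does not cover function fields over $\Qb$.

(iii) The classes we find have order $2$. I do not know whether a cubic surface can give a similar example at the prime $3$.

\section{Reminders and preliminary lemmas}\label{s1}

\subsection{Symbols}

Let $L$ be a field of characteristic zero in which $-1$ is a square. We write $H^i(L)=H^i(L,\Z/2)$, and $u\equiv v$ when $u/v\in L^{\times2}$. We have $(u,u)=0$, and $(u,x^2-u)=0$ whenever $x^2\ne u$. The Steinberg relation for $v/u$ gives
\begin{equation}\label{st}
(u,v)=(uv,u-v)\qquad(u\neq v).
\end{equation}
A class in $H^2(L)$ which dies in $L(\sqrt u)$ has the form $(u,v)$. The map $H^i(L)\to H^i(L(t))$ is injective, and its image consists of the classes with no residue at the closed points of the affine line \cite{GS}. We call these classes \emph{constant}.

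Let $w:L^\times\to\Gamma$ be a valuation. Since $w(u)\wedge w(1-u)=0$, the isomorphism $K^M_3(L)/2\simeq H^3(L)$ (Merkurjev--Suslin, Rost; see \cite{Vo}) yields a homomorphism
\begin{equation}\label{rho}
\rho_w:H^3(L)\to\textstyle\bigwedge^3(\Gamma/2\Gamma),\qquad (u_1,u_2,u_3)\mapsto w(u_1)\wedge w(u_2)\wedge w(u_3).
\end{equation}

The next lemma is a computation of the kind met in $2$-descent on elliptic curves.

\begin{lem}\label{three}
Let $e\in L\setminus\{0,1\}$ and $u,u'\in L\setminus\{0,1,e\}$. Assume that $u-1$, $u(u-e)$ and $u'(u'-1)(u'-e)$ are squares. Then $(u,u'-1)=0$.
\end{lem}

\begin{proof}
If $u=u'$, then $u'-1$ is a square. Otherwise (\ref{st}) gives
$$\sum_{i\in\{0,1,e\}}(u-i,u'-i)=\Big(\prod_{i\in\{0,1,e\}}(u-i)(u'-i),\ u-u'\Big)=0.$$
Since $u-1\equiv1$ and $u-e\equiv u$, the left-hand side is $(u,u'(u'-e))=(u,u'-1)$.
\end{proof}

\subsection{Conic bundles}

Let $\pi:X\to\PP^1_k$ be a smooth projective surface fibred in conics, each geometric fibre being a smooth conic or a pair of distinct lines. Let $\Lambda\in H^2(k(t))$ be the class of the generic fibre. The following criterion is known \cite{Bl,CTS81,CTSk}.

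\begin{prop}\label{conic}
Let $z$ be a zero-cycle on $X$ with $\pi_*z=\dv(R)$, where $R\in k(t)^\times$. Then $z$ is rationally equivalent to zero if and only if $\Lambda\cup(R)=\Lambda\cup(f)$ for some $f\in k^\times$.
\end{prop}

\begin{proof}
Suppose $z=\sum\dv_{C_i}(f_i)$ for integral curves $C_i\subset X$. The vertical curves contribute nothing to $\pi_*z$. So $R$ is the product of a constant and of the norms of the $f_i$ from the horizontal curves. The function field of a horizontal curve splits $\Lambda$. By the projection formula, these norms have trivial cup-product with $\Lambda$.

Conversely, suppose $\Lambda\cup(R/f)=0$. By \cite[Thm.~12.2]{MS}, $R/f$ is a reduced norm of the quaternion algebra with class $\Lambda$. It is therefore a norm from the residue field of a closed point of the generic fibre. Hence $z$ is equivalent to a cycle $z'$ with $\pi_*z'=0$. Such a cycle is trivial, since on each fibre every zero-cycle of degree zero is rationally equivalent to zero.
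\end{proof}

\subsection{Tori}

Let $k$ be as in (Fin). By a \emph{model} of $k$ we mean an integral affine scheme $U$ with function field $k$ which is smooth over $\Z$, over $\Q_p$ or over the given algebraically closed field, as the case may be. The étale cohomology groups of $U$ with finite locally constant coefficients of order invertible on $U$ are finite.

\begin{lem}\label{tori}
Let $T$ be a torus over a model $U$ of $k$, with cocharacter lattice $T_*$.

(a) The image of $H^1(U,T)\to H^1(k,T)$ is finite. It consists of the classes whose residue in $H^1(k(D),T_*)$ vanishes for every point $D\in U$ of codimension $1$.

(b) If $T$ is flasque, then $H^1(k,T)$ is finite.
\end{lem}

\begin{proof}
Let $n>0$ kill $H^1(k,T)$. To prove finiteness we may shrink $U$ so that $n$ is invertible. The image is then a quotient of $H^1(U,T)/n$, which embeds into the finite group $H^2(U,T[n])$. The description by residues follows from the divisor sequence for $\G_m$, tensored with $T_*$. For $T$ flasque, the map is onto by \cite[Thm.~2.2]{CTS87}.
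\end{proof}

\section{A surface on which no constant Brauer class dies}\label{s2}

In this section, $k$ is a field of characteristic zero in which $-1$ and $2$ are squares, and $a,b,c$ are elements of $k^\times$. Set
$$g_1=t^2-c,\qquad g_2=t^2-9c,\qquad g=cg_1g_2.$$
Let $X$ be the double cover of $\PP^1_t\times\PP^1_s$ defined by
\begin{equation}\label{X}
bz^2=g_2s^2+acg_1.
\end{equation}
The branch curve has bidegree $(2,2)$. It is smooth because $g_1g_2$ is separable of degree $4$. Thus $X$ is a del Pezzo surface of degree $4$. The projection $\pi:X\to\PP^1_t$ is a conic bundle as in Proposition \ref{conic}, with class
$$\Lambda=(bg_2,\ abcg_1).$$
We have $(c,g_1)=(c,g_2)=0$, and (\ref{st}) gives $(g_1,g_2)=(g_1g_2,8c)=0$. Expanding, we find
\begin{equation}\label{Lam}
\Lambda=(a,b)+(b,g)+(a,g_2).
\end{equation}
On the affine line, $\Lambda$ is unramified outside $g_1g_2=0$. Its residues at the zeros of $g_1$ and of $g_2$ are the classes of $b$ and of $ab$ in $H^1(k(\sqrt c))$.

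\begin{lem}\label{amitsur}
Let $L$ be a field containing $k$.

(a) If $a$ and $b$ are squares in $L(\sqrt c)$, then $\Lambda_{L(t)}=0$. In particular, if $\Lambda_{L(t)}$ is constant, then it is zero.

(b) The map $\Br(L)\to\Br(L(X))$ is injective.
\end{lem}

\begin{proof}
(a) Modulo squares of $L$, each of $a$ and $b$ equals $1$ or $c$. Each term of (\ref{Lam}) then vanishes. If $\Lambda_{L(t)}$ is constant, its residues vanish, so $a$ and $b$ are squares in $L(\sqrt c)$.

(b) The kernel of $\Br(L(t))\to\Br(L(X))$ is generated by $\Lambda_{L(t)}$. Apply (a).
\end{proof}

Let $B\subset H^3(k)$ be the group of constant classes of the form $\Lambda\cup(f)$, with $f\in k^\times$.

\begin{prop}\label{B}
If $k$ is finitely generated over an algebraically closed field, then $B$ is finite.
\end{prop}

\begin{proof}
Taking residues, we see that $\Lambda\cup(f)$ is constant if and only if $(a,f)=(b,f)=0$ over $k(\sqrt c)$. Consider the étale algebras
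$$K=k[x]/(x^2-c),\qquad K_a=K[x]/(x^2-a),\qquad K_b=K[x]/(x^2-b).$$
Let $T\subset\G_m\times R_{K_a/k}\G_m\times R_{K_b/k}\G_m$ be defined by
$$f=N_{K_a/K}(u_1)=N_{K_b/K}(u_2).$$
It is an extension of $\G_m$ by a product of Weil restrictions of norm one tori, hence a torus. Let $\chi$ be the character $f$. Then $B$ is the image of the homomorphism $\tau\mapsto\Lambda\cup(\chi(\tau))$ on $T(k)$.

Choose a flasque resolution \cite{CTS77}
$$1\to T'\to Q\to T\to1,\qquad Q=\prod_jR_{L_j/k}\G_m,$$
where the $L_j$ are finite field extensions of $k$. By Lemma \ref{tori}(b), the image of $Q(k)$ has finite index in $T(k)$. It remains to show that $Q(k)$ maps to zero in $B$.

On $Q$, the character $\chi$ has the form $\prod_jN_{L_j/k}^{m_j}$. The factors with $m_j$ even contribute nothing. Suppose $m_j$ is odd, and let $L=L_j$. Over $L$, the torus $R_{L/k}\G_m$ has a factor $\G_m$ on which the norm is the identity. So, for an indeterminate $u$, the element $u^{m_j}$ lies in $\chi(T(L(u)))$. Hence $(a,u)=(b,u)=0$ over $L(\sqrt c)(u)$. The residues at $u=0$ show that $a$ and $b$ are squares in $L(\sqrt c)$, and Lemma \ref{amitsur} gives $\Lambda_{L(t)}=0$. By the projection formula, $\Lambda\cup(N_{L/k}(x))=0$ for all $x\in L^\times$.
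\end{proof}

\section{Closed points of degree two}\label{s3}

\subsection{The symbol attached to a point}

We keep the notation of \S\ref{s2}.

\begin{prop}\label{point}
Assume that $a-1$, $a(a-9)$ and $c(c-1)(c-9)$ are nonzero squares in $k$. Let $\xi\in k$, and set
$$d=(\xi^2-1)(\xi^2-9),\qquad \ell=c(\xi^2-1)-(\xi^2-9),$$
$$R=8c(t-\xi)^2+(\xi^2-9)(c-1)g_1\in k[t].$$
Assume that $d$ is not a square and that $(a,b)$ vanishes over $k(\sqrt d)$. Then:

(i) The polynomial $R$ is irreducible of degree $2$.

(ii) We have $\Lambda\cup(R)=(a,b,\ell)$ in $H^3(k(t))$.

(iii) There is a closed point $P\in X$ of degree $2$ such that $\pi_*P$ is the zero of $R$.
\end{prop}

\begin{proof}
(i) Put $U=\xi^2-1$ and $V=\xi^2-9$. Then
$$R=(cU-V)t^2-16c\xi t+c(9U-cV).$$
Since $64\xi^2=(U-V)(9U-V)$, the discriminant of this expression is $4c(c-1)(c-9)UV\equiv d$. It is not a square. So $\ell=cU-V$ is nonzero and $R$ is irreducible.

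(ii) The polynomial $R/\ell$ is a norm from $k(\sqrt d)(t)$, and $(a,b)=(d,e)$ for some $e\in k^\times$. Thus $(a,b,R)=(a,b,\ell)$. We must show that $\Lambda-(a,b)$ has trivial cup-product with $(R)$.

Apply Lemma \ref{three} over $k(t)(\sqrt g)$ with $e=9$, $u=a$ and $u'=t^2/c$. This is allowed because $u'(u'-1)(u'-9)\equiv g$. As $u'-1\equiv cg_1\equiv g_2$ in that field, the symbol $(a,g_2)$ dies there. By (\ref{Lam}), there is $h\in k(t)^\times$ with
$$\Lambda-(a,b)=(g,h).$$
It now suffices to prove $(g,R)=0$. Comparing coefficients gives a second expression for $R$:
$$9R=8c(\xi t-9)^2+V(c-9)g_2.$$
Divide each of the two expressions by $8c$ and use the relation $(u,x^2-u)=0$. We get
$$(cR,\ cV(c-1)g_1)=0,\qquad (cR,\ cV(c-9)g_2)=0.$$
Add these and use $(c-1)(c-9)\equiv c$. This gives $(cR,g)=0$. Since $(c,g)=0$, we conclude that $(R,g)=0$.

(iii) Let $M\in\PP^1_k$ be the zero of $R$. If the fibre $X_M$ is singular, its singular point is rational over $k(M)$. If it is smooth, its Brauer class $\Lambda(M)$ is the residue of $\Lambda\cup(R)$ at $M$, which is zero by (ii). In both cases $X_M$ has a $k(M)$-point.
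\end{proof}

\subsection{Landen's transformation}\label{landen}

Let $F$ be a field of characteristic zero, and let $\eta\in F$ be transcendental over $\Q$. We make two assumptions.

\smallskip
(L1) There are sequences $(\eta_n)_{n\ge0}$ and $(s_n)_{n\ge0}$ in $F$ with
$$\eta_0=\eta,\qquad s_n^2=\eta_n,\qquad \eta_{n+1}=\frac{4s_n}{(1+s_n)^2}.$$

(L2) For each $n\geq1$, the two roots of
$$q_n(\lambda)=18\eta_n\lambda^2+(39\eta_n-8)\lambda+6\eta_n$$
lie in $F$. For each root $\lambda$, every element of $\Q(\lambda)$ is a square in $F$.
\smallskip

We fix such sequences and write $\mathcal L$ for the set of roots of all the $q_n$. The elements $s_n$, $\eta_n$ and $\lambda\in\mathcal L$ are algebraic over $\Q(\eta)$ and transcendental over $\Q$. Note the identity
\begin{equation}\label{agm}
1-\eta_{n+1}=\Big(\frac{1-s_n}{1+s_n}\Big)^2.
\end{equation}

\begin{exs}\label{ex}
(a) If $F$ is algebraically closed, (L1) and (L2) hold for every transcendental $\eta$.

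(b) Let $\eta\in1+32p\Z_p$ be transcendental over $\Q$. If $\eta_n\in1+32p\Z_p$, then it has a square root $s_n\in1+16p\Z_p$, and (\ref{agm}) gives $\eta_{n+1}\in1+32p\Z_p$. So (L1) holds in $\Q_p$. Let $F_1$ be the compositum of the quadratic extensions of $\Q_p$, and $F$ the compositum of the quadratic extensions of $F_1$. Then $F$ is finite over $\Q_p$. Since $\mathcal L\subset F_1$, it satisfies (L2).
\end{exs}

From now until the end of \S\ref{s4}, the letters $a,b,c$ denote independent variables over $F$, and
\begin{equation}\label{k}
k=F(a,b,c)\Big(\sqrt{a-1},\sqrt{a(a-9)},\sqrt{b(b-1)(b-\eta)},\sqrt{c(c-1)(c-9)}\Big).
\end{equation}
The four radicands are independent modulo squares over an algebraic closure of $F$. Thus $k$ is a regular extension of $F$.

For $\lambda\in\mathcal L$, put $y=\lambda a$ and $\xi=(y+3)/(y+1)$. Then
$$\xi^2-1=\frac{4(y+2)}{(y+1)^2},\qquad \xi^2-9=\frac{-4y(2y+3)}{(y+1)^2}.$$
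Up to squares, the elements $d$ and $\ell$ of Proposition \ref{point} are therefore
$$d_\lambda=y(y+2)(2y+3),\qquad \ell_\lambda=c(y+2)+y(2y+3).$$

\begin{prop}\label{split}
For every $\lambda\in\mathcal L$, the element $d_\lambda$ is not a square in $k$, and $(a,b)$ vanishes over $k(\sqrt{d_\lambda})$.
\end{prop}

\begin{proof}
The function $d_\lambda$ has a simple zero along $a=-2/\lambda$, where $k/F(a,b,c)$ is unramified. So it is not a square.

Define $b_0=b$ and $b_{n+1}=(b_n+s_n)^2/((1+s_n)^2b_n)$. These are nonconstant rational functions of $b$, and
$$b_{n+1}-1=\frac{(b_n-1)(b_n-\eta_n)}{(1+s_n)^2b_n},\qquad b_{n+1}-\eta_{n+1}=\frac{(b_n-s_n)^2}{(1+s_n)^2b_n}.$$
Starting from the fact that $b(b-1)(b-\eta)$ is a square in $k$, induction gives
$$b_n\equiv b,\qquad b_n-1\equiv1,\qquad b_n-\eta_n\equiv b\qquad(n\ge1).$$

Let $\lambda$ be a root of $q_n$, so that $\eta_n=8\lambda/(3(\lambda+2)(6\lambda+1))$. Set
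$$u'=\frac{-8(\lambda a+2)}{(\lambda+2)(a-9)}.$$
One computes
$$u'-1=\frac{-(9\lambda+2)(a-1)}{(\lambda+2)(a-9)},\qquad u'-\eta_n=\frac{-8(9\lambda+2)(2\lambda a+3)}{3(\lambda+2)(6\lambda+1)(a-9)}.$$
By (L2) and the relation $(a-1)(a-9)\equiv a$, we get
$$u'-1\equiv a,\qquad u'(u'-1)(u'-\eta_n)\equiv d_\lambda.$$
Apply Lemma \ref{three} over $k(\sqrt{d_\lambda})$ with $e=\eta_n$ and $u=b_n$. It gives $(b,a)=0$.
\end{proof}

For each $\lambda\in\mathcal L$, Proposition \ref{point} now provides a polynomial $R_\lambda$ of degree $2$ and a closed point $P_\lambda\in X$ of degree $2$ above its zero. We have
\begin{equation}\label{alpha}
\Lambda\cup(R_\lambda)=\alpha_\lambda,\qquad\text{where }\ \alpha_\lambda:=(a,b,\ell_\lambda)\in H^3(k).
\end{equation}

\section{Infinitely many classes of zero-cycles}\label{s4}

\subsection{Separating the symbols}

In this subsection $F$ is algebraically closed. Let $K=\Qb(\eta)$, and let $\overline K$ be its algebraic closure in $F$.

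\begin{lem}\label{val}
Let $n\geq1$ and let $\lambda,\lambda'$ be the two roots of $q_n$. Then $\alpha_\lambda\neq\alpha_{\lambda'}$.
\end{lem}

\begin{proof}
Since $\eta$ is transcendental, the $3$-adic valuation of $\Q$ extends to a valuation $v:F^\times\to\Q$ with $v(3)=v(\eta)=1$. By induction, $v(\eta_n)=2^{-n}$. The Newton polygon of $q_n$ shows that, after ordering the roots,
$$v(\lambda)=1+2^{-n},\qquad v(\lambda')=-2-2^{-n}.$$

Extend $v$ to a monomial valuation $w$ of $F(a,b,c)$, choosing real numbers $w(a),w(b),w(c)$ strictly between $0$ and $1$ which, together with $1$, are linearly independent over $\Q$. Let $\Gamma$ be the value group. Then $w(a),w(b),w(c)$ form a basis of $\Gamma/2\Gamma$. The elements
$$1-a,\quad 1-9/a,\quad 1-b,\quad 1-\eta/b,\quad 1-c,\quad 1-9/c$$
are principal units, and the residue characteristic is $3$. So the four radicands in (\ref{k}) are squares in the henselization. Hence $w$ extends to $k$ with the same value group.

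For $y=\lambda a$ we have $w(y)>1$. Then $w(c(y+2))=w(c)<1$ and $w(y(2y+3))>2$, so $w(\ell_\lambda)=w(c)$.

For $y=\lambda'a$ we have $w(y)<0$. Then $w(y(2y+3))=2w(y)<w(c(y+2))$, so $w(\ell_{\lambda'})=2w(y)$.

The map (\ref{rho}) thus gives $\rho_w(\alpha_\lambda)\neq0$ and $\rho_w(\alpha_{\lambda'})=0$.
\end{proof}

\begin{lem}\label{ram}
Let $K'\subset\overline K$ be a finite extension of $K$. For all but finitely many $n$, some element of $\operatorname{Gal}(\overline K/K')$ exchanges the two roots of $q_n$.
\end{lem}

\begin{proof}
The discriminant of $q_n$ is $\delta(\eta_n)$, where $\delta(e)=(39e-8)^2-432e^2$. The polynomial $\delta$ has a simple root at
$$e_0=\frac{8}{3(13+4\sqrt3)}.$$
Fix a $3$-adic valuation $v_3$ of $\Qb$ with $v_3(3)=1$. Then $v_3(e_0)=-1$.

Fix $n\geq 1$. Choose a place $\mathfrak p$ of $\overline K$ over $\Qb$ at which $\eta_n$ takes the value $e_0$. We denote values at $\mathfrak p$ by a bar. Each $s_i$ is a root of
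$$\eta_{i+1}(1+x)^2-4x,$$
a polynomial in $x$ with discriminant $16(1-\eta_{i+1})$. Suppose $\overline\eta_{i+1}\notin\{0,1,\infty\}$. Then the reduction of this polynomial is separable of degree $2$, and $\overline s_i\notin\{0,\pm1,\infty\}$. In particular $\overline\eta_i\notin\{0,1,\infty\}$. By descending induction, the field
$$M=\Qb(s_0,\dots,s_{n-1}),$$
which contains $K$, is unramified over $\Qb(\eta_n)$ at $\mathfrak p$.

We next locate the value $\overline\eta$. From $v_3(\overline\eta_n)=-1$ we get $v_3(\overline s_{n-1})=0$ and $v_3(1+\overline s_{n-1})=1/2$. Hence $v_3(1-\overline\eta_{n-1})=1/2$. By (\ref{agm}), if $v_3(1-\overline\eta_{i+1})=m>0$, then $v_3(1-\overline\eta_i)=m/2$. Therefore
$$v_3(1-\overline\eta)=2^{-n}.$$

The values $\overline\eta$ obtained for different $n$ are thus distinct. For all but finitely many $n$, the extension $K'/K$ is unramified above $\overline\eta$. For such $n$, the field $K'M$ is unramified over $\Qb(\eta_n)$ at $\mathfrak p$. So $\delta(\eta_n)$ is a uniformizer of $K'M$ at $\mathfrak p$, and $q_n$ is irreducible over $K'M$.
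\end{proof}

\begin{prop}\label{inf}
The set $\{\alpha_\lambda:\lambda\in\mathcal L\}\subset H^3(k)$ is infinite.
\end{prop}

\begin{proof}
Suppose it consists of $\alpha_{\mu_1},\dots,\alpha_{\mu_r}$. Let $K'=K(\mu_1,\dots,\mu_r)$. By Lemma \ref{ram}, some $\gamma\in\operatorname{Gal}(\overline K/K')$ exchanges the roots $\lambda,\lambda'$ of some $q_n$. Extend $\gamma$ to an automorphism of $F$, and then to an automorphism of $k$ which fixes $a,b,c$ and the four square roots in (\ref{k}).

The induced automorphism of $H^3(k)$ fixes each $\alpha_{\mu_i}$, hence it fixes $\alpha_\lambda$. It also sends $\alpha_\lambda$ to $\alpha_{\lambda'}$. This contradicts Lemma \ref{val}.
\end{proof}

\subsection{The main theorem}

In view of Examples \ref{ex}, the following statement contains the theorem of the introduction.

\begin{theo}\label{main}
Let $F$ and $\eta$ satisfy (L1) and (L2). Let $k$ be the field (\ref{k}), and let $X/k$ be the del Pezzo surface (\ref{X}).

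(i) The closed points $P_\lambda$, for $\lambda\in\mathcal L$, represent infinitely many classes in $CH_0(X)$. Their differences generate an infinite subgroup $A\subset A_0(X)$ killed by $2$.

(ii) The group $A$ dies in $A_0(X_{k(X)})$.

(iii) The kernel of $H^3(k)\to H^3(k(X))$ is infinite, although $\Br(L)\to\Br(L(X))$ is injective for every field $L$ containing $k$.

(iv) Assume $F$ algebraically closed. For every discrete valuation $v$ of $k$ of rank one, trivial on $F$, the group $A$ dies over the completion $k_v$.
\end{theo}

\begin{proof}
We have $\pi_*(P_\lambda-P_\mu)=\dv(R_\lambda/R_\mu)$, and by (\ref{alpha})
$$\Lambda\cup(R_\lambda/R_\mu)=\alpha_\lambda-\alpha_\mu.$$
These relations persist over any extension of $k$.

(i) Proposition \ref{conic} shows that $2(P_\lambda-P_\mu)$ is trivial. To prove that there are infinitely many classes, we may replace $F$ by its algebraic closure. If $P_\lambda$ and $P_\mu$ are rationally equivalent, Proposition \ref{conic} gives $\alpha_\lambda-\alpha_\mu\in B$. The group $B$ is finite by Proposition \ref{B}, and there are infinitely many $\alpha_\lambda$ by Proposition \ref{inf}.

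(ii) and (iii) The class $\Lambda$ dies in $k(X)$, so every $\alpha_\lambda$ does. Then (ii) follows from Proposition \ref{conic}. Assertion (iii) follows from Proposition \ref{inf} and Lemma \ref{amitsur}(b).

(iv) By Proposition \ref{conic}, it suffices to show that $\alpha_\lambda$ dies in $k_v$. The residue field $\kappa$ has transcendence degree at most $2$ over $F$, so $H^3(\kappa)=0$. We therefore need only show that the residue $\partial_v\alpha_\lambda\in H^2(\kappa)$ is zero.

Since the radicands in (\ref{k}) are squares in $k$, the integers $v(a),v(b),v(c)$ are even. Multiply $a,b,c$ by squares and rescale $t$ accordingly. Then $\Lambda$ is given by the formula of \S\ref{s2} with $a,b,c$ replaced by units. Let $\overline\Lambda\in H^2(\kappa(t))$ be the class given by the same formula with their reductions. Take residues in (\ref{alpha}) for the Gauss extension of $v$ to $k(t)$. This gives
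$$\partial_v\alpha_\lambda=v(R_\lambda)\,\overline\Lambda\quad\text{in }H^2(\kappa(t)).$$
If $v(R_\lambda)$ is odd, then $\overline\Lambda$ is constant, hence zero by Lemma \ref{amitsur}(a) applied over $\kappa$. So $\partial_v\alpha_\lambda=0$ in every case.
\end{proof}

\begin{remas}
(a) By (iii), $X$ has no closed point of odd degree. Its index is $2$.

(b) Bloch's map $\Phi$ commutes with field extensions. By (ii) and Lemma \ref{kerS} below, it has infinite kernel in the cases of Examples \ref{ex}.

(c) For a smooth surface, $CH^2(X)$ embeds into $K_0(X)$. So $K_0(X)$ has infinite $2$-torsion.
\end{remas}

\section{Ground fields with finite unramified cohomology}\label{s5}

Let $k$ be a field as in (Fin), and let $X$ be any smooth, projective, geometrically rational surface over $k$. Let $n$ be the degree of a closed point of $X$. Choose a model $U$ of $k$ with the following properties. The integer $n$ is invertible on $U$. The surface $X$ extends to a smooth projective $U$-scheme $\mathcal X$ with geometrically integral fibres. The relative Picard scheme becomes the constant lattice $M=\Pic(\overline X)$ over a connected finite étale Galois cover $V\to U$, with group $G$. The torus $S$ then extends to $U$.

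\begin{lem}\label{kerS}
The kernel of $H^1(k,S)\to H^1(k(X),S)$ is finite.
\end{lem}

\begin{proof}
Let $D\in U$ have codimension $1$. The fibre $\mathcal X_D$ is geometrically integral, so $H^1(k(D),M)\to H^1(k(D)(\mathcal X_D),M)$ is injective. A class in the kernel therefore has no residue on $U$. Apply Lemma \ref{tori}(a).
\end{proof}

\begin{theo}\label{finite}
Let $k$ be a field as in (Fin). Assume:

(H) For every $n>0$ and every model $U$ of $k$ on which $n$ is invertible, only finitely many classes in $H^3(k,\mu_n^{\otimes2})$ are unramified at all points of codimension $1$ of $U$.

Then $A_0(X)$ is finite for every smooth, projective, geometrically rational surface $X$ over $k$.

Hypothesis (H) holds in each of the following cases:

(i) $k=k_0(t_1,\dots,t_m)$, where $k_0$ is a number field, a $p$-adic field or an algebraically closed field;

(ii) $k$ is a function field in at most two variables over an algebraically closed field.
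\end{theo}

\begin{proof}
We use two exact sequences in étale motivic cohomology, both functorial in the ground field. The first is \cite[Thm.~1.1]{Ka}:
$$0\to CH^2(X)\to\bH^4(X,\Z(2))\to H^3(k(X),\Q/\Z(2)).$$
The second comes from the Hochschild--Serre spectral sequence \cite[\S 2.2]{CT15}, given that $H^0(\overline X,\mathcal K_2)=K_2(\overline k)$ and $H^1(\overline X,\mathcal K_2)=S(\overline k)$ for a rational surface \cite{Bl}:
$$H^3(k,\Q/\Z(2))\to\Ker[\bH^4(X,\Z(2))\to\bH^4(\overline X,\Z(2))]\to H^1(k,S).$$
Its first map is pull-back from $\bH^4(k,\Z(2))=H^3(k,\Q/\Z(2))$.

By (Fin), the group $A_0(X_{k(X)})$ is finite. By Lemma \ref{kerS}, the image of $A_0(X)$ in $H^1(k,S)$ is then finite. So it suffices to show that
$$N=\Ker[H^3(k,\Q/\Z(2))\to H^3(k(X),\Q/\Z(2))]$$
has finite image in $\bH^4(X,\Z(2))$. The group $N$ is killed by $n$. By \cite{MS} we may view it as a subgroup of $H^3(k,\mu_n^{\otimes2})$.

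Let $H\subset G$ be a subgroup, and let $k_H$ be the function field of $V/H$. For $x\in M^H$, the Leray spectral sequence gives a class $\beta(x)\in\Br(V/H)$. This class dies on $\mathcal X\times_UV/H$, is killed by $n$, and is compatible with base change. Let $N_0$ be the subgroup of $N$ generated by the classes
$$\Cor_{k_H/k}(\beta(x)\cup(f)),\qquad H\subset G,\quad x\in M^H,\quad f\in k_H^\times.$$
Since $\beta(x)$ vanishes in $\Br(X_{k_H})=\bH^3(X_{k_H},\Z(1))$, the group $N_0$ maps to zero in $\bH^4(X,\Z(2))$. We show that $N/N_0$ is finite.

Let $D$ run through the points of codimension $1$ of $U$, and let $\partial:N\to\bigoplus_D\Br(k(D))$ be the residue map. Define
$$\theta:\bigoplus_{H\subset G}M^H\otimes\Div(V/H)/n\to\bigoplus_D\Br(k(D))$$
by sending $x\otimes D'$ to $\Cor_{k(D')/k(D)}(\beta(x)(D'))$, where $D$ is the image of $D'$. Then $\theta(x\otimes\dv f)$ is, up to sign, the image under $\partial$ of the corresponding generator of $N_0$.

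For $\alpha\in N$, the residue $\partial_D\alpha$ dies in the function field of $\mathcal X_D$, hence in $\Br(\mathcal X_D)$. Let $H$ be a decomposition group of $D$, and $D'\in V/H$ the corresponding point, for which $k(D')=k(D)$. Then $\partial_D\alpha=\beta(x)(D')$ for some $x\in M^H$. So $\partial N$ lies in the image of $\theta$. It follows that $\partial N/\partial N_0$ is a subquotient of the finite group $\bigoplus_HM^H\otimes\Pic(V/H)/n$. The kernel of $\partial$ is finite by (H). Hence $N/N_0$ is finite.

It remains to check (H) in the two cases. In case (ii), $H^3(k,\mu_n^{\otimes2})=0$. In case (i), we may shrink $U$ so that it is open in an affine space over $k_0$, or over a localization of the ring of integers of $k_0$. Let $Z$ be a divisorial component of the complement which dominates the base. Let $Z^\circ$ be a smooth dense affine open subset of $Z$ which meets no other component. The residue maps form a complex \cite[\S 1]{Kato}. By purity, the residue along $Z$ of a class unramified on $U$ therefore lies in $\Br(Z^\circ)[n]$, which is finite. If all these residues vanish, the class comes from $H^3(k_0,\mu_n^{\otimes2})$, which is also finite.
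\end{proof}

\end{document}
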